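\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{condition}{Condition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\LB}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NB}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Id}{\mathrm{Id}}
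\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\EndProof}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf A short proof of Brill-Noether duality\\
for sheaves on K3 surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\scriptsize\tableofcontents}

\section{Introduction}

Let $S$ be a complex projective K3 surface with a linear system $|\LB|$ of
integral curves of genus $g$. Through $g$ general points of $S$ there passes
one curve of the system, and the points define a line bundle on it. This makes
the Hilbert scheme $S^{[g]}$ birational to the compactified relative Jacobian
of degree $g$. Markman \cite{Ma1} resolved this map, as one case of a duality
among moduli spaces of sheaves of all ranks. We give a short proof of his
theorem.

Fix a polarization for which $\LB$ has minimal degree (Condition
\ref{cond-min}). The basic example is $\Pic(S)=\ZZ\LB$. A sheaf of rank $r$,
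determinant $\LB$ and Euler characteristic $\chi=r+s$ has Mukai vector
$v=(r,\LB,s)$. The stable ones form a smooth projective symplectic variety
$\M(v)$ of dimension $2g-2rs$. The region $\Hy:=\{v : rs\leq g\}$ is preserved
by the commuting reflections
\[
\sigma(r,\LB,s)=(s,\LB,r), \qquad \tau(r,\LB,s)=(-s,\LB,-r).
\]
For $r<0$ one sets $\M(v):=\M(\sigma\tau(v))$.

\bigskip
\noindent
{\bf The duality:}
The Brill-Noether loci
\[
\M(v)^t := \{F : \min(h^0(F),h^1(F))\geq t\}
\]
stratify $\M(v)$ by Grassmannian bundles. A {\em stratified elementary
transformation} (Definition \ref{def-dual}) replaces each of these by the dual
bundle.

\begin{thm}\label{thm-main}
{\rm (\cite[Theorem 1]{Ma1})}
The action of $\{1,\sigma,\tau,\sigma\tau\}$ on $\Hy$ lifts to a birational
action on the spaces $\M(v)$, in which $\sigma\tau$ acts by isomorphisms and
$\sigma$, $\tau$ act by stratified elementary transformations. In particular,
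the maps from $\M(v)$ to $\M(\sigma(v))$ and to $\M(\tau(v))$ factor into
blow-ups with smooth centers and the dual blow-downs.
\end{thm}

We prove the detailed form \cite[Theorem 20]{Ma1}, restated as Theorem
\ref{thm-precise} below. The paper \cite{Ma1} also has two results on abstract
stratified varieties: the existence of a dual, and a formula for the induced
map on cohomology. These are neither used nor reproved here.

\bigskip
\noindent
{\bf The Grassmannians of a single bundle:}
Fix $r-s$ and write $M_a$ for the moduli space with $\chi=a$, so that $\tau$
exchanges $M_a$ and $M_{-a}$. Let $m\geq 0$. Once all the Brill-Noether loci
of $M_m$ are blown up, the spaces $H^0(F)$ of the general $F$ extend to a
(twisted) vector bundle $W_m$ of rank $m$. We show that for {\em every}
$0\leq k\leq m$,
\begin{equation}\label{eq-intro}
G(k,W_m)\ \cong\ \mbox{the iterated blow-up of }
\{F\in M_{m-2k} : h^0(F)+h^1(F)\geq m\}.
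\end{equation}
The values $k\leq m/2$ give the Grassmannian bundles on one side of the
duality, and the values $k\geq m/2$ give their duals on the other side. The
resolution of $M_m\dashrightarrow M_{-m}$ is the equality
$G(0,W_m)=G(m,W_m)$.

Two points make (\ref{eq-intro}) easy. First, we represent points of negative
rank by derived duals of sheaves and remove sections one at a time. No single
step passes from positive to negative rank, so up to duality each step is a
short exact sequence of sheaves. Second, we prove at the outset that the Petri
map is injective. All the blow-ups are then computed by Gaussian elimination.

\bigskip
\noindent
{\bf Earlier work:}
The proof in \cite{Ma1} uses moduli spaces of coherent systems and two
isomorphism theorems for them, Theorems 33 and 39, the second of which handles
a change in the sign of the rank. Smoothness of the centers, their Grassmannian
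structure and the Petri isomorphism are then obtained together, by a nine-part
double induction (Proposition 36) resting on Vainsencher's theorem on complete
collineations \cite{V}. The dual is constructed by a further induction, using
contraction theorems. We need no moduli of coherent systems, no separate
reflection theorem, and neither of these inductions, nor the theorems on which
they rest.

Several ingredients are not new. The extension construction is Tyurin's
\cite{T}. Its compatibility with Fitting ideals, and the appeal to the
universal property of blowing up, are taken from \cite{Ma1}. For sheaves,
Lemma \ref{lem-stable} is due to Markman and to Yoshioka \cite{Y}. Yoshioka
also described the open strata as Grassmannian bundles and proved smoothness of
the spaces of coherent systems, a close relative of Lemma \ref{lem-petri}.
Deducing the Petri property from simplicity is an idea of Lazarsfeld \cite{L}.
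Complexes are suggested for negative rank in the introduction of \cite{Ma1},
and they occur in Bayer's treatment of the strata by wall-crossing \cite{B}.
Addington and Takahashi \cite{AT} index the spaces by $\chi$ and describe the
correspondences by cones and duals, relying on the two isomorphism theorems of
\cite{Ma1}. The local computation in Section \ref{sec-det} is classical;
compare \cite{V,HuLi}. For homogeneous analogues of the theorem see \cite{CF}.

\medskip
Section \ref{sec-strat} recalls the definitions, Section \ref{sec-det} carries
out the elimination, and Section \ref{sec-bn} contains the proof of the theorem.

\section{Stratified Elementary Transformations}\label{sec-strat}

\subsection{Transposition}

Let $W$ be a vector space of dimension $m$. A point of $\PP T^*G(k,W)$ is a
pair $(U,[N])$, where $N$ is a non-zero endomorphism of $W$ with
$\im N\subset U\subset\ker N$. This variety is stratified by the corank of
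$N:W/U\to U$. For $1\leq t\leq m/2$, identify $G(t,W^*)$ with $G(m-t,W)$.
{\em Transposition} is the birational map
\[
\PP T^*G(t,W)\dashrightarrow\PP T^*G(t,W^*),\qquad
(\im N,[N])\mapsto(\ker N,[N]),\qquad \rank N=t.
\]
All of this makes sense for a {\em twisted} vector bundle $W$, that is, one
given \'etale locally, with gluing maps defined up to scalars.

\subsection{Dualizable collections and their duals}

Let $X=X^0\supset X^1\supset\dots\supset X^\mu$ be closed subschemes of a
smooth variety. Put $B^{[\mu+1]}X:=X$, and let $B^{[t]}X$ be the blow-up of
$B^{[t+1]}X$ along the strict transform of $X^t$. For $t<k$ we write
$B^{[k]}X^t$ for the strict transform of $X^t$ in $B^{[k]}X$. The exceptional
divisor in $B^{[t]}X$, and its later strict transforms, are denoted by $E_t$.

Consider connected smooth projective symplectic varieties $X(0),\dots,X(\mu)$,
where $X(i)$ carries a flag $X(i)^t$, $0\leq t\leq\mu-i$. For $X=X(i)$ write
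$X(t):=X(i+t)$, and let $c(X)$ be the codimension of $X^1$ (called $n(X)$ in
\cite{Ma1}). The collection is {\em dualizable} \cite[Definition 5]{Ma1} if the
following hold for each $X=X(i)$ and $1\leq t\leq\mu-i$.

\begin{condition}\label{c1}
$\dim X(t)=\dim X-2t(c(X)+t-1)$.
\end{condition}

\begin{condition}\label{c2}
There is a $G(t,c(X)+2t-1)$-bundle $f_t:B^{[t+1]}X^t\to B^{[1]}X(t)$.
\end{condition}

\begin{condition}\label{c3}
This bundle is identified with $G(t,W_{X(t)})$, where $\PP W_{X(t)}$ is the
projective bundle $B^{[2]}X(t-1)^1\to B^{[1]}X(t)$.
\end{condition}

\begin{condition}\label{c4}
For $j\geq 1$, the divisor $E_{t+j}$ restricts on $B^{[t+1]}X^t$ to $f_t^*E_j$.
\end{condition}

\begin{condition}\label{c5}
The symplectic form identifies the normal bundle of $B^{[t+1]}X^t$ with
$T^*_{f_t}(-\sum_{j>t}E_j)$, and hence $E_t\subset B^{[t]}X$ with
$\PP T^*_{f_t}$. For $j<t$, the scheme $E_t\cap B^{[t]}X^j$ is the locus of
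corank $\geq j$ in $\PP T^*_{f_t}$.
\end{condition}

The first half of Condition \ref{c5} is a lemma in \cite{Ma1}; we shall check
it directly. By the second half, $E_t\subset B^{[1]}X$ is the iterated blow-up
of $\PP T^*_{f_t}$ along its corank strata.

\begin{defi}\label{def-dual}
{\rm
Dualizable collections $\{X(i)\}$ and $\{X'(i)\}$ with the same $\mu$ and $c$
are {\em dual} if, for each pair $X=X(i)$, $X'=X'(i)$, there is an isomorphism
$\varphi:B^{[1]}X\to B^{[1]}X'$, and for all $1\leq t\leq\mu-i$:
\begin{enumerate}
\item[(D1)] $\varphi$ carries $E_t$ to $E'_t$;
\item[(D2)] $\varphi:B^{[1]}X(t)\to B^{[1]}X'(t)$ lifts to an isomorphism
$\PP W^*_{X(t)}\cong\PP W_{X'(t)}$;
\item[(D3)] $\varphi:E_t\to E'_t$ extends the transposition
$\PP T^*_{f_t}\dashrightarrow\PP T^*_{f'_t}$.
\end{enumerate}
The map $X(0)\dashrightarrow X'(0)$ is then a {\em stratified elementary
transformation}.
}
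\end{defi}

These are the three properties of the dual collection in
\cite[Theorem 6]{Ma1}. They determine it: (D3) prescribes the fibers of each
blow-down $B^{[t]}X'\to B^{[t+1]}X'$, and a proper birational morphism onto a
normal variety is determined by its fibers.

\section{Determinantal Varieties}\label{sec-det}

\subsection{The Petri map}

Let $\rho:V_0\to V_1$ be a homomorphism of vector bundles on a smooth variety
$X$, of ranks $q$ and $q+n$ in either order, $n\geq 0$. Let $I_t=I_t(\rho)$ be
the ideal of minors of size $q-t+1$. It defines the locus $X^t$ of corank
$\geq t$. Let $\mu$ be the largest corank. Differentiating the matrix of $\rho$
at $x$ gives a map
\[
\partial\rho:T_xX\to\Hom(\ker\rho_x,\coker\rho_x),
\]
independent of frames, whose transpose is the Petri map. Call $\rho$
{\em transversal} if $\partial\rho$ is surjective at every point.

Transversality and the ideals $I_t$ are unchanged when an identity block is
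added or removed. Near $x$ we can write $\rho=\Id\oplus A$ with $A(x)=0$, and
transversality at $x$ says that the entries of $A$ have independent
differentials. So, for transversal $\rho$, the locus $X^t$ is locally a smooth
pullback of a generic determinantal variety, and has codimension $t(t+n)$.

\subsection{Blowing up by Gaussian elimination}

\begin{prop}\label{prop-gauss}
Let $\rho$ be transversal, $0\leq t\leq\mu$, and $Y:=B^{[t+1]}X^t$.
\begin{enumerate}
\item\label{g1}
$B^{[t+1]}X$ and $Y$ are smooth. They are the blow-ups of $X$ and of $X^t$
along the product $I_{t+1}\cdots I_\mu$.
\item\label{g2}
For $j>t$, the ideal $I_j$ becomes invertible on both, with divisor
$\sum_{i\geq j}(i-j+1)E_i$.
\item\label{g3}
$K:=\ker(\rho|_Y)$ is a subbundle of $V_0|_Y$, the sheaf
$C:=\coker(\rho|_Y)/\mbox{\rm torsion}$ is locally free, and $\partial\rho$
induces an isomorphism of the normal bundle $\NB_Y$ with
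$\SHom(K,C)(-\sum_{j>t}E_j)$.
\item\label{g4}
For $j<t$, the scheme $B^{[t]}X^j$ meets $E_t=\PP\SHom(K,C)$ in the locus of
corank $\geq j$.
\end{enumerate}
\end{prop}

\Proof
We claim that $B^{[t+1]}X$ is smooth and that locally on it, in suitable frames,
\begin{equation}\label{eq-normal}
\rho\ =\ \Id\ \oplus\
\diag(z_\mu,\ z_\mu z_{\mu-1},\ \dots,\ z_\mu\cdots z_{t+1})\ \oplus\
z_\mu\cdots z_{t+1}A.
\end{equation}
Here $z_i$ is a local equation of $E_i$ (a unit away from $E_i$), $A$ is a
transversal matrix whose shorter side is $t$, and $I_j(A)$ is the ideal of
$B^{[t+1]}X^j$ for $j\leq t$.

For $t=\mu$, split off an identity block. Assume the claim for some $t\geq 1$.
Then $Y=\{A=0\}$, and the entries of $A$ have independent differentials along
$Y$. So $Y$ and the blow-up $B^{[t]}X$ are smooth. Being a strict transform,
$Y$ has no component in any $E_i$, $i>t$, so $z_i$ remains an equation of
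$E_i$. Locally on $B^{[t]}X$ one entry $z_t$ of $A$, say the first, divides the
others. Row and column operations give
\[
A=z_t\begin{pmatrix}1&y\\ x&w\end{pmatrix}\ \sim\ z_t\,(1\oplus A'),
\qquad A':=w-xy.
\]
Along $E_t$, the function $z_t$ and the entries of $x,y,w$ are part of a
coordinate system, so $(z_t,A')$ is a smooth map to an affine space. Hence $A'$
is transversal there, and $z_t$ is not a zero divisor modulo $I_j(A')$. Away
from $E_t$, the matrix $A'$ is transversal because $A$ is, and
$I_j(A')=I_j(A)$. Thus $I_j(A')$ defines the strict transform, and the claim
holds for $t-1$.

Everything is now read off from (\ref{eq-normal}), in which each diagonal entry
divides all later entries. For $j>t$ the ideal $I_j$ is generated by
$\prod_{i\geq j}z_i^{i-j+1}$, which is (\ref{g2}). Likewise $I_t$ is an
invertible ideal times the ideal of $Y$. So blowing up $Y$ is the same as
blowing up $I_t$, and (\ref{g1}) follows by induction. On $Y$ the last block
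vanishes and the $z_i$ are not zero divisors. Hence $K$ and $C$ are the source
and target of $A$, and $\partial\rho=z_\mu\cdots z_{t+1}\,dA$. This gives
(\ref{g3}). Finally $B^{[t]}X^j$ is defined by $I_j(A/z_t)$, and $A/z_t$
restricts on $E_t$ to the tautological homomorphism. This gives (\ref{g4}).
\EndProof

\section{Brill-Noether duality for moduli spaces of sheaves}\label{sec-bn}

\subsection{The collections}

Let $H$ be an ample line bundle on $S$, and let $\LB^2=2g-2$. We trivialize
$\omega_S$, write $\OO$ for $\OO_S$, and identify $H^2(\OO)$ with $\CC$.

\begin{condition}\label{cond-min}
The integer $H\cdot\LB$ generates $H\cdot\Pic(S)$, and $|\LB|$ contains a
smooth curve.
\end{condition}

Write $\vec{t}:=(t,0,t)$ for the Mukai vector of $\OO^{\oplus t}$.

\begin{thm}\label{thm-precise}
Assume Condition \ref{cond-min}. Let $v\in\Hy$, choose $\epsilon=\pm1$ with
$\epsilon\chi(v)\geq 0$, and set
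$\mu:=\max\{t\geq 0: v+\epsilon\vec{t}\in\Hy\}$. The spaces
$X(i):=\M(v+\epsilon\vec{i})$, $0\leq i\leq\mu$, with their Brill-Noether
stratifications, form a dualizable collection, and $c(X(0))=|\chi(v)|+1$ if
$\mu>0$. Its dual is the collection of $(\tau(v),-\epsilon)$, which is
isomorphic to that of $(\sigma(v),\epsilon)$.
\end{thm}

\begin{rem}
{\rm
Minimality is meant here as Markman states it in \cite[Section 4.1]{Ma2}. The
arXiv text of \cite{Ma1} asks only for minimal degree among effective divisors.
The two agree if $\Pic(S)$ is cyclic, but in general the weaker wording does
not make $\M(v)$ smooth. Take $\Pic(S)=\ZZ H\oplus\ZZ P$ with $H^2=4$,
$H\cdot P=2$, $P^2=-4$, and $\LB=H$. All degrees are even and classes of degree
$2$ have square $\leq-4$, so no curve has degree less than $4$. The sheaf
$F=\OO(P)\oplus\OO(H-P)$ is semistable. By the Kuranishi description
\cite{KLS}, the moduli space near $F$ is cut out by at most two equations in
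$\Ext^1(F,F)/\!/\Aut(F)$. This is the cone of $8\times 8$ matrices of rank
$\leq 1$, of dimension $15$ and embedding dimension $64$. So $F$ is a singular
point.
}
\end{rem}

We quote three standard facts. In the first two, $r\geq 0$ and all semistable
sheaves with vector $v$ are assumed stable, as we verify below.
\begin{enumerate}
\item[(F1)] \cite{Mu,HL} $\M(v)$ is smooth and projective, and is empty or of
dimension $2g-2rs$. Its tangent space at $F$ is $\Ext^1(F,F)$, with symplectic
form $\omega(\xi,\xi')=\tr(\xi\circ\xi')$. A universal sheaf exists \'etale
locally. Families with the same classifying morphism are locally isomorphic,
uniquely up to a unit.
\item[(F2)] \cite[Theorem 4.1]{KLS} $\M(v)$ is connected.
\item[(F3)] \cite[Chapter V]{ACGH} If $r,s>0$ and $rs\leq g$, every smooth
curve of genus $g$ has a line bundle with $\chi=s-r$ and $h^1\geq r$.
\end{enumerate}
Fact (F2) is needed only because the definition asks for connected varieties,
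and (F3) only to evaluate $\mu$.

\subsection{Stability criteria}

Put $\deg F:=H\cdot c_1(F)/H\cdot\LB\in\ZZ$. For a sheaf $F$ with
$c_1(F)=\LB$, stability and semistability are both equivalent to:
\begin{quote}
$(*)$ \ $F$ has no non-zero subsheaf of finite length, and every subsheaf of
positive degree has finite colength.
\end{quote}
Indeed, if $F$ is semistable, a subsheaf of positive degree has full rank and
degree $1$, which gives $(*)$. Conversely, assume $(*)$. If $r>0$, then $F$ is
torsion free and its subsheaves of smaller rank have degree $\leq 0$. If $r=0$,
then $F$ is pure and its non-zero subsheaves have finite colength. In both
cases $F$ is stable. Applying $(*)$ to the kernel of a map $F\to\OO$ shows that
$H^2(F)=\Hom(F,\OO)^*=0$.

The functor $D:=R\SHom(-,\OO)[1]$ is a contravariant involution of $D^b(S)$,
with
\[
v(DF)=\sigma\tau(v(F)),\qquad H^i(DF)=H^{1-i}(F)^*.
\]
It preserves pure one-dimensional sheaves \cite[Section 1.1]{HL}. By a
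{\em stable object} we mean a stable sheaf with $c_1=\LB$, or the image of one
under $D$. Stable objects of rank $\geq 0$ are thus sheaves, and for every $v$
we regard $\M(v)$ as the space of stable objects with vector $v$. A stable
object $F$ has $\Hom(F,F)=\CC$ and $H^i(F)=0$ for $i\neq 0,1$. Set
$h(F):=h^0(F)+h^1(F)$.

\begin{lem}\label{lem-stable}
For a finite-dimensional vector space $U$ and an exact triangle
\begin{equation}\label{eq-triangle}
U\otimes\OO\xrightarrow{\ \iota\ }F'\xrightarrow{\ \pi\ }F
\xrightarrow{\ e\ }U\otimes\OO[1]
\end{equation}
the following are equivalent:
\begin{enumerate}
\item[(a)] $F'$ is a stable object and $\iota:U\to H^0(F')$ is injective;
\item[(b)] $F$ is a stable object and $e:H^1(F)\to U$ is surjective.
\end{enumerate}
In that case $H^0(F)=H^0(F')/U$ and $H^1(F')=\ker(H^1(F)\to U)$, so
$h(F)=h(F')$.
\end{lem}

\Proof
The last sentence is the long exact sequence of cohomology. Applying $D$ gives
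a triangle $U^*\otimes\OO\to DF\to DF'\to U^*\otimes\OO[1]$ of the same shape,
and exchanges (a) with (b).

Let $\dim U=1$. One of $F$ and $DF'$ has rank $\geq 0$, so we may assume that
$\rank F\geq 0$. By Serre duality, the surjectivity in (b) means $e\neq 0$, and
$\Ext^1(Z,\OO)=0$ for any sheaf $Z$ of finite length.

Assume (a). Then $F'$ is torsion free and $F=F'/\OO$. A subsheaf of $F$ of
finite length lifts to $F'$, so it is zero. A subsheaf of positive degree has a
preimage of positive degree, so it has finite colength. Thus $F$ is stable, and
$e\neq 0$ because $\Hom(F',\OO)=0$.

Assume (b). Then $F'$ is a sheaf with no non-zero subsheaf of finite length.
Let $A\subset F'$ have positive degree. As $\deg(A\cap\OO)\leq 0$, the image
$\bar A\subset F$ has positive degree, hence finite colength. So
$\Ext^1(F,\OO)\to\Ext^1(\bar A,\OO)$ is injective, the extension does not split
over $\bar A$, and $A\cap\OO\neq 0$. This ideal has degree $\deg A-1\geq 0$,
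so it has finite colength in $\OO$. Therefore $A$ has finite colength in $F'$.

For $\dim U>1$ it is enough, by duality, to deduce (b) from (a). Choose a line
$\ell\subset U$. The cone $F''$ of $\ell\otimes\OO\to F'$ is stable, and
$U/\ell$ injects into $H^0(F'')$. By the octahedral axiom, $F$ is the cone of
$(U/\ell)\otimes\OO\to F''$, so it is stable by induction. The surjectivity
follows from $H^2(F')=0$.
\EndProof

We write $F'/U$ for the cone $F$ in (\ref{eq-triangle}). For
$U\subset U'\subset H^0(F')$ the octahedral axiom gives
\begin{equation}\label{eq-octa}
(F'/U)/(U'/U)=F'/U'.
\end{equation}
It also shows that the map $F'/U\to F'/U'$, the identity of $F'$ and the
inclusion $U\subset U'$ form a morphism of triangles.

Given a stable object $F$, take $U=H^1(F)$ and let $e$ induce the identity of
$H^1(F)$. The resulting $F'$ is the {\em universal extension} $F^+$, and
$H^1(F^+)=0$. Dually, put $F^-:=F/H^0(F)$, so that $D(F^-)=(DF)^+$. The lemma
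gives at once:

\begin{cor}\label{cor-bij}
Let $0\leq k\leq m$. The maps $F\mapsto(F^+,H^1(F))$ and $(F',U)\mapsto F'/U$
are inverse bijections between stable objects $F$ with $\chi(F)=m-2k$ and
$h(F)=m$, and pairs consisting of a stable object $F'$ with
$\chi(F')=h(F')=m$ and a $k$-dimensional subspace $U\subset H^0(F')$.
\end{cor}

\subsection{The Brill-Noether loci}

A {\em family} over $T$ is a perfect complex $\F$ on $T\times S$ whose derived
restrictions to the fibers of $p:T\times S\to T$ are stable objects with a
fixed vector $v$. Either $\F$ or $D\F$ is then a flat family of sheaves
\cite[Lemma 3.31]{H}. Up to sign, $D$ respects the classes of first order
deformations and the trace pairing. So (F1) and (F2) hold for every rank, and
$D:\M(v)\to\M(\sigma\tau(v))$ is an isomorphism.

Locally on $T$, the complex $Rp_*\F$ is represented by a homomorphism of vector
bundles $\rho:V_0\to V_1$ in degrees $0$ and $1$, compatibly with base change.
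By Serre duality, $\rho^*$ represents $Rp_*D\F$. For $m\equiv\chi(v)\pmod 2$
let
\begin{equation}\label{eq-J}
J_m(\F):=\mbox{the ideal of minors of $\rho$ of size }
\tfrac12(\rank V_0+\rank V_1-m)+1.
\end{equation}
This is a Fitting ideal of $R^1p_*\F$, so it is independent of choices. It
defines the locus $h\geq m$, and $J_m(D\F)=J_m(\F)$. On $\M(v)$, the ideal
$J_{|\chi(v)|+2t}=I_t(\rho)$ gives $\M(v)^t$ its usual scheme structure.

A tangent vector $\xi\in\Ext^1(F,F)$ induces a map $\xi_*:H^0(F)\to H^1(F)$,
the connecting homomorphism of the corresponding first order deformation. By
the snake lemma, $\xi_*=\partial\rho(\xi)$.

\begin{lem}\label{lem-petri}
Let (\ref{eq-triangle}) be the universal extension of a stable object $F$. For
$\psi\in\Hom(H^1(F),H^0(F))=\Hom(U\otimes\OO,F)$ put
$\kappa(\psi):=\psi[1]\circ e\in\Ext^1(F,F)$. Then $\kappa$ is injective, and
\begin{equation}\label{eq-trace}
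\omega(\xi,\kappa(\psi))=\pm\tr(\xi_*\circ\psi).
\end{equation}
Consequently $\rho$ is transversal on $\M(v)$.
\end{lem}

\Proof
Since $\Ext^1(F^+,\OO)=H^1(F^+)^*=0$, every map $F^+\to F$ lifts to an
endomorphism of $F^+$, and so is a multiple of $\pi$. Hence the first arrow
vanishes in the exact sequence
\[
\Hom(F^+,F)\to\Hom(U\otimes\OO,F)\xrightarrow{\ \kappa\ }\Ext^1(F,F).
\]
Formula (\ref{eq-trace}) is the cyclic symmetry
$\tr(\xi\circ\psi\circ e)=\pm\tr(e\circ\xi\circ\psi)$ of the trace. It shows
that $\xi\mapsto\xi_*$ is dual to $\pm\kappa$, hence surjective.
\EndProof

\subsection{Tyurin's extension in families}

Fix $r-s$. For $a\equiv r-s\pmod 2$ let $M_a$ be the moduli space with
$\chi=a$. By Lemma \ref{lem-petri}, Proposition \ref{prop-gauss} applies to
$M_a$, \'etale locally. For $m\geq 0$, its part (\ref{g3}) with $t=0$ gives a
twisted vector bundle
\[
W_m:=\ker\rho\quad\mbox{of rank $m$ on }B^{[1]}M_m.
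\]

\begin{prop}\label{prop-key}
Let $0\leq k\leq m$ and $t:=\min(k,m-k)$. The bijection of Corollary
\ref{cor-bij} extends to an isomorphism
\[
Y:=B^{[t+1]}M_{m-2k}^t\ \cong\ G(k,W_m).
\]
Let $f:Y\to B^{[1]}M_m$ be the projection and $U\subset f^*W_m$ the
tautological subbundle. Then $K=f^*W_m/U$, $C=U$, and $E_{t+j}|_Y=f^*E_j$ for
$j\geq 1$.
\end{prop}

\Proof
{\em Step 1: cones preserve the ideals $J_l$.}
Let $\F'$ be a family over an affine base, with $Rp_*\F'$ represented by
$\rho':V'_0\to V'_1$. Let $U\subset V'_0$ be a subbundle killed by $\rho'$. By
adjunction we get a map $p^*U\to\F'$, whose cone $\F$ is a family by Lemma
\ref{lem-stable}. Now $Rp_*p^*U=U\oplus U[-2]$, and over an affine base there
is no non-zero map $U[-2]\to Rp_*\F'$. So $Rp_*\F$ is represented by
\begin{equation}\label{eq-pres}
(\rho',0):\ V'_0/U\ \to\ V'_1\oplus U.
\end{equation}
This deletes zero columns from $\rho'$ and adds equally many zero rows. By
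(\ref{eq-J}), $J_l(\F)=J_l(\F')$ for all $l$. Conjugating by $D$ gives the
opposite construction: a family $\F$ and a locally free quotient $U$ of
$\coker\rho$ yield a family $\F'$ with the same ideals, and a triangle
$p^*U\to\F'\to\F$.

{\em Step 2: the two morphisms.}
By Proposition \ref{prop-gauss}(\ref{g2}), the universal families pulled back
to $Y$ and to $G(k,W_m)$ both satisfy
\begin{equation}\label{eq-complete}
J_m=0,\qquad J_l\mbox{ is invertible for all }l>m.
\end{equation}
Conversely, by Proposition \ref{prop-gauss}(\ref{g1}) and the universal
property of blowing up, a family satisfying (\ref{eq-complete}) defines a
morphism to $Y$ if $\chi=m-2k$, and to $B^{[1]}M_m$ if $\chi=m$.

On $G(k,W_m)$, take the cone on the tautological subbundle. By Step 1 it
satisfies (\ref{eq-complete}), so it defines $\alpha:G(k,W_m)\to Y$. On $Y$,
apply the opposite construction to the quotient $U:=C$, which has rank $k$. The
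family $\F'$ satisfies (\ref{eq-complete}), so it defines
$f:Y\to B^{[1]}M_m$. Represent $Rp_*\F'$ by the pullback $\rho'$ of the
homomorphism on $B^{[1]}M_m$. The map $U\to\ker\rho'\subset V'_0$ is injective
on fibers, by Lemma \ref{lem-stable}. It lands in the subbundle $f^*W_m$ over
the dense open set where $h=m$, hence everywhere. This defines
$\beta:Y\to G(k,W_m)$.

The morphisms $\alpha$ and $\beta$ were constructed \'etale locally. On the
dense open sets where $h=m$ they are the bijections of Corollary
\ref{cor-bij}. Both varieties are smooth and separated, so the local morphisms
glue and are inverse to each other.

{\em Step 3: the remaining assertions.}
On $G(k,W_m)$ the map $\rho'$ has kernel $f^*W_m$ and torsion cokernel, so
(\ref{eq-pres}) gives $K$ and $C$. By Proposition \ref{prop-gauss}(\ref{g2}),
the equality $J_{m+2j}(\F)=J_{m+2j}(\F')$ reads
\[
\sum_{i\geq j}(i-j+1)E_{t+i}|_Y=\sum_{i\geq j}(i-j+1)f^*E_i.
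\]
Descending induction on $j$ gives $E_{t+j}|_Y=f^*E_j$.
\EndProof

The case $k=m$ is an isomorphism
\begin{equation}\label{eq-phi}
\varphi:\ B^{[1]}M_m=G(m,W_m)\ \xrightarrow{\ \cong\ }\ B^{[1]}M_{-m}.
\end{equation}
It matches the divisors $E_j$ and sends a general $F$ to $F^-$. Its inverse
sends a general $F$ to $F^+$.

\subsection{Dualizability}

We begin the proof of Theorem \ref{thm-precise}. Put $n:=|\chi(v)|$. The
collections of $(v,\epsilon)$ and $(\tau(v),-\epsilon)$ are, in some order,
$\{M_{n+2i}\}$ and $\{M_{-n-2i}\}$. Their tails are of the same form, so it is
enough to check all conditions for the first members $M_{\pm n}$. Let
$t\geq 1$ and $m:=n+2t$.

\medskip
\noindent
{\em The length $\mu$.}
The space $\M(r,\LB,s)$ is non-empty exactly when $rs\leq g$. Necessity follows
from (F1). For sufficiency we may assume $r\geq 0$. A smooth curve in $|\LB|$
has a line bundle with $\chi=s-r$ and $h^1\geq r$: this is (F3) if $r,s>0$, and
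is automatic otherwise. An $r$-dimensional quotient of its $H^1$ gives a point
of $\M(r,\LB,s)$, by Lemma \ref{lem-stable}. By Corollary \ref{cor-bij}, corank
$t$ occurs on $M_{\pm n}$ exactly when the dense open stratum of $M_m$ is
non-empty, that is, when $t\leq\mu$.

\medskip
\noindent
{\em Condition \ref{c1}.}
Transversality gives $c(M_{\pm n})=n+1$. From
$\dim M_a=2g+\frac12((r-s)^2-a^2)$ we get
$\dim M_{\pm m}=\dim M_{\pm n}-2t(n+t)$.

\medskip
\noindent
{\em Conditions \ref{c2}, \ref{c3} and \ref{c4}.}
Identify $B^{[1]}M_{-m}$ with $B^{[1]}M_m$ by (\ref{eq-phi}). Proposition
\ref{prop-key}, for $k=t,\ m-t,\ 1,\ m-1$, gives
\begin{equation}\label{eq-four}
\begin{aligned}
B^{[t+1]}M_n^t&=G(t,W_m), &\qquad B^{[t+1]}M_{-n}^t&=G(t,W_m^*),\\
B^{[2]}M_{m-2}^1&=\PP W_m, & B^{[2]}M_{2-m}^1&=\PP W_m^*,
\end{aligned}
\end{equation}
together with the required equalities of divisors.

\medskip
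\noindent
{\em Condition \ref{c5}.}
Let $k=t$ or $m-t$. By Proposition \ref{prop-key},
$\SHom(K,C)=\SHom(f^*W_m/U,U)=T^*_f$. So parts (\ref{g3}) and (\ref{g4}) of
Proposition \ref{prop-gauss} give the condition, provided that the isomorphism
$\partial\rho$ is, up to sign, the one induced by $\omega$. This may be checked
on the dense set of points $F=F^+/U$ with $h(F)=m$. Move $U$ in
$G(k,H^0(F^+))$ in the direction $\psi\in\Hom(U,H^0(F))$. To first order this
changes $\iota$, and thus the differential of the cone $F$, by a lift of
$\psi$. The resulting tangent vector at $F$ is therefore $\pm\kappa(\psi)$. By
(\ref{eq-trace}), $\omega$ pairs it with a vector $\xi$ to give
$\pm\tr(\partial\rho(\xi)\circ\psi)$, as required.

\subsection{Duality of the collections}

Properties (D1) and (D2) are (\ref{eq-phi}) and (\ref{eq-four}).

\medskip
\noindent
{\em Property (D3).}
It is enough to treat a point $x\in E_t\subset B^{[1]}M_n$ which lies on no
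other $E_j$. Let $\F$ be the universal family near $x$ and $\bar\F$ the cone of
$p^*W_n\to\F$, which is the family defining $\varphi$. Let $F$, $\bar F$ be
their fibers at $x$. Let $\xi$, $\bar\xi$ be their deformation classes along a
tangent vector at $x$ transversal to $E_t$. The points $x$ and $\varphi(x)$ of
the exceptional divisors are then the normal directions of $\xi$ at $F$ and of
$\bar\xi$ at $\bar F$.

Near $x$, formula (\ref{eq-normal}) reduces to
$\rho=\Id\oplus z_t(\Id_t\ \ 0)$. Hence $\xi_*$ is surjective, and its kernel
is the fiber of $W_n$ at $x$. Put $W:=H^0(F^+)$ and $U:=H^1(F)\subset W$, and
let $U'\subset W$ be the preimage of $\ker\xi_*\subset H^0(F)=W/U$. By
(\ref{eq-octa}), $\bar F=F^+/U'$. The map $\F\to\bar\F$ commutes with
connecting homomorphisms, so the square
\[
\begin{array}{ccc}
H^0(F)=W/U & \xrightarrow{\ \xi_*\ } & U=H^1(F)\\
\downarrow & & \downarrow\\
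H^0(\bar F)=W/U' & \xrightarrow{\ \bar\xi_*\ } & U'=H^1(\bar F)
\end{array}
\]
commutes. Its vertical arrows are the projection and the inclusion. Thus
$\xi_*$ and $\bar\xi_*$ define the same endomorphism $N$ of $W$, and
$U=\im N$, $U'=\ker N$. In other words, $x=(\im N,[N])$ and
$\varphi(x)=(\ker N,[N])$, both over the point $F^+$. This is transposition.

\medskip
\noindent
{\em The reflection $\sigma$.}
The isomorphism $D$ preserves the ideals $J_l$, so it lifts to all the
blow-ups. It also preserves the Grassmannian structures. Indeed, let
$F\in M_{-n}$ have $h(F)=m$. By (\ref{eq-octa}), $F$ lies over
$\varphi(F^+)=F^-$. The point of $G(t,W_m^*)$ which it defines is the
annihilator of $H^1(F)\subset H^0(F^+)=H^1(F^-)$. By Serre duality this is the
subspace $H^1(DF)\subset H^0((DF)^+)$, which is the point defined by $DF$. So
$D$ identifies the collection of $(\tau(v),-\epsilon)$ with that of
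$(\sigma(v),\epsilon)$. Theorem \ref{thm-precise} is proved.

\medskip
Finally, let $\tau$ act by $\varphi$ where $\chi\geq 0$ and by $\varphi^{-1}$
where $\chi\leq 0$; for $\chi=0$ both are the identity. Let $\sigma\tau$ act by
$D$. These two involutions commute, since $D(F^-)=(DF)^+$, so they define an
action of $\{1,\sigma,\tau,\sigma\tau\}$. The centers of all the blow-ups are
smooth by Proposition \ref{prop-gauss}. This proves Theorem \ref{thm-main}.
\EndProof

\end{document}
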